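\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\def\bx{\mathbf{x}}
\def\bn{\mathbf{n}}
\def\bp{\mathbf{p}}
\def\bq{\mathbf{q}}
\def\bz{\mathbf{z}}
\def\bt{\mathbf{t}}
\def\E{\mathbb{E}}
\def\eps{\epsilon}
\def\swne{\mathrm{SW}(\mathrm{NE})}
\def\swopt{\mathrm{SW}(\mathrm{OPT})}

\title{Large Ascending Auctions are Nearly Efficient in Every Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ascending auctions let bidders react to one another. This helps them to discover prices, but it also lets them threaten, punish and collude. Bounding the Price of Anarchy (PoA) of such auctions has been an open problem, and the known guarantees for large markets apply only to sealed bids. We give bounds tending to 1 for two standard formats, when there are at least $k$ copies of each good.
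\begin{itemize}
\item Large clock auctions: Bidders have arbitrary independent valuations for up to $d$ items, complements included. If each bidder is absent with probability at least $\delta$ and a small random part of the supply is withheld, then every Bayes-Nash equilibrium loses at most an $O(\sqrt{d\log k/(\delta k)})$ fraction of the optimal welfare. If either source of uncertainty is removed, the PoA can be as large as $d$, however large the market.
\item Large simultaneous multiple round auctions: Here every bid may be public, and valuations are gross substitutes and may be correlated. If each bidder is sincere with probability $\delta$ and wants at most one copy of each good, then the loss is $O(1/\sqrt{\delta k})$. We determine the worst case to within an additive $1/k$ when $1/\delta$ is an integer.
\end{itemize}
The bounds hold up to one bid increment per item. They do not depend on the number of goods, bidders or rounds, and they place no limit on overbidding.
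\end{abstract}

\section{Introduction}
\label{sec:intro}

What does a seller risk by letting the bidders watch one another? Suppose that each bidder in an ascending auction wants two units of a good. They may agree that everyone will drop to one unit while the price is low, and that if anyone fails to do so the others will drive the price up. Then nobody competes, and the remaining units go to buyers who hardly value them. Adding more bidders and more units does not help, for one extra unit of demand is still noticed, and the punishment is just as severe.

The cost of strategic behavior is usually measured by the Price of Anarchy (PoA), the ratio of the optimal social welfare to the welfare at the worst equilibrium. For sealed bid auctions it is well understood. In particular, it tends to 1 in large markets once there is some uncertainty about the supply or about who takes part~\cite{Swinkels,FILRS,ColeTao}. The reason is that one bid has little effect on the prices when the other bids are held fixed. In an ascending auction the other bids are not fixed. In their list of open directions, Roughgarden, Syrgkanis and Tardos~\cite[Section 9.2]{RST} single out auctions that take place in rounds as a particular challenge for PoA analysis.

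This paper resolves the question in large markets for two such formats, both used to sell radio spectrum. In each case we find a deviation that the other bidders cannot single out, because it looks like something that happens anyway.

\paragraph{Clock Auctions}
In a clock auction each good has one price, which rises while the good is in excess demand. Bidders learn the excess demand after each round and may revise their bundles, but a withdrawal is not accepted if it would leave a unit unsold. This rule is used by the FCC~\cite{FCC}. It exposes a bidder who wants complementary goods to the risk of paying for only part of her bundle.

Our main result is that, in a large market, neither collusion nor exposure causes much harm if both the supply and the participation are slightly uncertain. The bidders are fully rational, they may talk to each other, and their valuations may be unbounded and may have complements. We also show that both kinds of uncertainty are needed, even for one good. This separates ascending auctions from sealed bid auctions of one good, for which either kind is enough.

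\paragraph{Simultaneous Multiple Round Auctions}
In the simultaneous multiple round auction (SMRA)~\cite{Milgrom} each item has its own price and a standing high bidder. The supply is known and all bids may be public, so nothing can be hidden, and there are equilibria with zero welfare. We show that a small chance of sincere bidding removes all the substantially inefficient equilibria, when valuations satisfy the gross substitutes property. The sincere bidders may account for almost none of the welfare. They matter because anyone can imitate them.

\paragraph{Roadmap}
Section~\ref{sec:prelim} describes the two auctions and Section~\ref{sec:results} states the theorems. The welfare guarantees are derived in Sections~\ref{sec:clock} and~\ref{sec:smra}. The inefficient equilibria, and the proofs of two lemmas, are in the appendix.

\subsection{Related Work}

The closest work concerns large sealed bid auctions. Swinkels~\cite{Swinkels} introduced both of the kinds of uncertainty we use, and proved asymptotic efficiency for one good. Feldman et al.~\cite{FILRS} showed that simultaneous uniform price auctions become efficient for general bounded valuations when bidders fail to arrive at random. Cole and Tao~\cite{ColeTao} showed that Walrasian mechanisms become efficient for gross substitutes valuations when no value of the supply has probability more than $1/L$. Our supply assumption is a strengthening of theirs. In these papers, as in the constant PoA bounds of Babaioff et al.~\cite{BLNP}, each bidder acts once, even if an ascending process is then used to compute the prices.

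For ascending auctions, the known welfare guarantees prescribe how everyone bids. Milgrom~\cite{Milgrom}, following Kelso and Crawford~\cite{KC}, showed that the SMRA is nearly efficient when all bidders have gross substitutes valuations and bid straightforwardly. Bousquet et al.~\cite{BCV,BCHV} gave approximation bounds for the SMRA and for the combinatorial clock auction under truthful bidding and related rules. Hsu et al.~\cite{HHRRW} used differential privacy to limit one bidder's effect on the prices in an ascending auction. Work on the equilibria has mainly exhibited bad ones, with low prices or collusion through signals~\cite{AS,Milgrom,BL}. Auctions that sell items one after another have a constant PoA for unit demand bidders~\cite{PST}, but not for gross substitutes~\cite{FLS}.

That many independent agents cannot all have much influence on one quantity was shown by Fudenberg, Levine and Pesendorfer~\cite{FLP} and by Al-Najjar and Smorodinsky~\cite{AS00}. Our Lemmas~\ref{lem:crowd} and~\ref{lem:sample} are bounds of this type. In later work, Al-Najjar and Smorodinsky~\cite{AS07} proved that competitive mechanisms in large exchange economies are approximately efficient when each agent is truthful with positive probability. We adopt that assumption for the SMRA, and obtain a nearly exact bound for the dynamic game that is independent of the number of goods.

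Finally, our proofs have the shape of smoothness arguments~\cite{ST}, with the deviator sampling the other bidders' types as in~\cite{CKS}. The deviator's spending limit is drawn from the type of distribution used for randomized ski rental~\cite{KMMO}, and the constant in our SMRA bound is a correlation gap, as in~\cite{Yan}.

\section{Preliminaries}
\label{sec:prelim}

There are $N$ bidders and $m$ goods. The seller has $k_j\ge k$ copies of good $j$, and $K=\sum_j k_j$ items in all. A bundle is a vector $\bx\in\mathbb{Z}_{\ge0}^m$, and $|\bx|$ is its number of items. Bidder $i$ has a monotone valuation $v_i$ with $v_i(\mathbf 0)=0$, and her utility $u_i$ is her value minus her payment. The bid increment is $\eps>0$. If an auction never ends, each bidder receives nothing and is charged the limit superior of the cost of the items she holds.

A strategy specifies a bidder's action in each round as a function, possibly random, of all she has observed. An equilibrium is a Bayes-Nash equilibrium in these strategies, so our guarantees also cover every refinement, such as perfect Bayesian equilibrium. We write $\swne$ for the expected total value of the bidders in the equilibrium at hand. We write $\swopt$ for the expected value of the best allocation of all $K$ items to the bidders who are present, and we assume it is finite.

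\subsection{Definitions for Large Clock Auctions}

A bidder's type is either a valuation or \emph{absent}. An absent bidder takes no actions. The seller offers $n_j\le k_j$ copies of good $j$, and we write $\bn=(n_1,\dots,n_m)$.

\begin{definition}
\label{def:clock}
In a \emph{clock auction} the prices $\bp$ start at zero. In round 1, each bidder who is present chooses a bundle $\bx_i$ to hold. The excess demand is $\bz=\sum_i\bx_i-\bn$. If $\bz\le\mathbf 0$ at the end of a round, each bidder buys her bundle at the current prices. Otherwise $p_j$ rises by $\eps$ for every $j$ with $z_j>0$, and a new round begins.

In each new round, bidders may request additions to and withdrawals from their bundles. Additions are made first. Withdrawals of good $j$ are then granted one unit at a time for as long as $z_j>0$, in any order, possibly random, that depends only on the requests.
\end{definition}

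After each round the seller announces $\bp$ and $\bz$. She may also publish all the requests and their outcomes, with names. She does not announce $\bn$, the round 1 bundles, or who is present. Bidders may send each other any messages they like. The seller may impose an activity rule, restricting each bidder's requests on the basis of that bidder's history. We only require that any bundle of at most $d$ items can be chosen in round 1, and that it is always permitted to make no request or to request the withdrawal of everything.

\subsection{Definitions for Large Simultaneous Multiple Round Auctions}

\begin{definition}
In an \emph{SMRA} each of the $K$ items $e$ has a price $p_e$, initially zero. In each round a bidder may bid on any items she does not hold. A bid on $e$ is a multiple of $\eps$ that is at least $p_e+\eps$. The highest bid on an item becomes its price, and its bidder becomes the item's holder, with ties broken by any rule. After a round with no bids, the holders buy their items at the current prices.
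\end{definition}

Any information about the bids may be disclosed, and bidders may communicate.

\begin{definition}
A set $S$ is \emph{demanded} at item prices $\bq$ if it maximizes $v(S)-\sum_{e\in S}q_e$. The valuation $v$ has the \emph{gross substitutes} property if, whenever $S$ is demanded at $\bq$ and $\bq'\ge\bq$, some set demanded at $\bq'$ contains every $e\in S$ with $q'_e=q_e$.
\end{definition}

Monotone gross substitutes valuations are submodular~\cite{GS}.

\begin{definition}
A bidder's \emph{personal price} $q_e$ is $p_e$ if she holds $e$, and $p_e+\eps$ otherwise. She bids \emph{straightforwardly} if in each round she picks a largest set that is demanded at $\bq$ and contains the items she holds, and bids $q_e$ on each of its other items.
\end{definition}

Lemma~\ref{lem:straight} confirms that such a set always exists for gross substitutes valuations.

\section{Our Results}
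\label{sec:results}

The size of the market is measured by $k$ alone. We do not bound the valuations, and we do not assume that the optimal welfare grows in proportion to the number of bidders.

\subsection{Results for Clock Auctions}

\begin{assumption}[Bounded Demand]
\label{ass:demand}
Every bundle contains a bundle of at most $d$ items that has the same value to the bidder.
\end{assumption}

\begin{assumption}[Uncertain Participation]
\label{ass:part}
The types are independent, and each bidder is absent with probability at least $\delta>0$.
\end{assumption}

\begin{assumption}[Uncertain Supply]
\label{ass:supply}
The vector $\bn$ is independent of the types, and $(1-\eta)k_j\le n_j\le k_j$ for all $j$, where $\eta<1$. For every $j$, subtracting 1 from $n_j$ changes the distribution of $\bn$ by at most $1/L$ in total variation distance.
\end{assumption}

For independent unimodal $n_j$, the last condition says that no value of $n_j$ has probability more than $1/L$.

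\begin{theorem}
\label{thm:clock}
Under Assumptions~\ref{ass:demand}--\ref{ass:supply} with $L\ge 2d$, every equilibrium of the clock auction satisfies
\[
\swne\ \ge\ \left(1-\eta-\sqrt{\frac{12\,d\ln L}{\delta k}}-\frac dL\Big(1+2\ln\frac Ld\Big)\right)\swopt-\eps K .
\]
\end{theorem}

Suppose the seller withholds a uniformly random number in $\{0,\dots,L-1\}$ of copies of each good, independently. Then Assumption~\ref{ass:supply} holds with $\eta=(L-1)/k$, and we obtain the following.

\begin{corollary}
\label{cor:clock}
Suppose that Assumptions~\ref{ass:demand} and~\ref{ass:part} hold, $k\ge3$ and $4d\ln k\le k$. With uniform withholding and $L=\lceil\sqrt{dk\ln k}\,\rceil$, every equilibrium satisfies
\[
\swne\ \ge\ \left(1-O\left(\sqrt{\frac{d\log k}{\delta k}}\right)\right)\swopt-\eps K .
\]
\end{corollary}

\noindent{\bf Remark}
The benchmark includes the withheld items, and the seller needs no knowledge of the value distributions. Theorem~\ref{thm:clock} remains true if there are further bidders who are never absent, provided $\swopt$ is computed without them. The proof needs only that their expected utilities are nonnegative.

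\smallskip
The next theorem shows that neither kind of uncertainty can be dropped. Its examples have one good, a limit of $d$ units per bidder, and the activity rule that forbids additions. They include $k+2$ bidders of negligible value who are never absent, and who are left out of $\swopt$ as in the remark. In each example $\swopt=\Omega((1-\delta)k)$.

\begin{theorem}
\label{thm:clock-lower}
Let $d\ge2$, $k\ge4d$ and $\eps\le\frac12$.
\begin{enumerate}[i.]
\item If $\delta=0$, then for every distribution of the supply on $[k/2,k]$ there is an instance with an equilibrium in which $\swne\le\frac1d\swopt+2\eps k$.
\item If the supply is exactly $k$, there is such an instance for every $\delta\in(0,1)$.
\item Let $d=2$, let $L\le k/2$ be even, and let $\eps\le\frac1{2L}$. With uniform withholding, for every $\delta\in(0,1)$ there is an instance with an equilibrium in which $\swne\le(1-\frac1{2L})\swopt+2\eps k$.
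\end{enumerate}
\end{theorem}

By part (iii) the loss can be of order $1/L$, and the withheld items alone can cost a fraction of order $L/k$. Thus no even $L$ improves the dependence on $k$ in Corollary~\ref{cor:clock} by more than the factor $\sqrt{\log k}$. We do not know the best dependence on $d$ and $\delta$. Our results also do not cover the combinatorial clock auction, in which withdrawals are unrestricted and package bids determine the payments.

\subsection{Results for Simultaneous Multiple Round Auctions}

\begin{assumption}[Sincere Types]
\label{ass:sincere}
The valuations satisfy the gross substitutes property and have an arbitrary joint distribution. Each bidder is \emph{sincere} with probability $\delta\in(0,1)$, independently of everything else, and only she knows whether she is. Sincere bidders bid straightforwardly. The equilibrium condition applies to the others.
\end{assumption}

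For $X$ with the binomial distribution $B(k,\delta)$, let
\[
\beta(k,\delta)=\E\left[\min\Big\{1,\frac X{\delta k}\Big\}\right]=1-\frac{\E|X-\delta k|}{2\delta k}\ \ge\ 1-\frac12\sqrt{\frac{1-\delta}{\delta k}} .
\]

\begin{theorem}
\label{thm:smra}
Suppose Assumption~\ref{ass:sincere} holds and no bidder gains from having more than $c$ copies of any one good. Then every equilibrium of the SMRA satisfies
\[
\swne\ \ge\ \left(1-\frac32\sqrt{\frac c{\delta k}}\right)\swopt-\eps K .
\]
Also, if $c=1$, then $\swne\ge\beta(k,\delta)\,\swopt-\eps K$.
\end{theorem}

Here a bidder may want any number of different goods. The second bound is essentially exact.

\begin{theorem}
\label{thm:smra-lower}
Let $1/\delta\ge2$ and $1/\eps$ be integers. For every $k$ there is an SMRA with one good, unit demand bidders and public bids that has an equilibrium with
\[
\swne\ \le\ \Big(\beta(k,\delta)+\frac1k\Big)\swopt .
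\]
No strategy in this equilibrium ever bids above the bidder's value. With no sincere types, the same auction has an equilibrium with zero welfare.
\end{theorem}

\section{Large Clock Auctions}
\label{sec:clock}

In this section we prove Theorem~\ref{thm:clock}. The deviation is for a bidder to choose a bundle $\bx$ in round 1 and then do nothing. To everyone else, this is exactly the auction in which she is absent and the supply is $\bn-\bx$. The uncertain supply makes the missing items hard to detect. Her absence may well be detected, but many other bidders who could use the same goods are absent too, and the prices cannot respond strongly to each of them.

One difficulty remains. With small probability she is detected, and then the prices may be driven arbitrarily high. So she needs a spending limit, and when she reaches it she may be left paying for a worthless part of $\bx$. A suitable random limit makes this risk cost only a small multiple of the price.

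Fix an equilibrium. Let $\bp$ denote its random final prices and $R$ its expected revenue.

\begin{observation}
\label{obs:basic}
The auction ends with probability 1, and $R=\E[\bn\cdot\bp]\le\swne$.
\end{observation}
\begin{proof}
Each bidder can stay out, so $\E[u_i]\ge0$. In an endless auction some good is in excess demand infinitely often, and some bidder who holds it infinitely often is charged an infinite amount. So this has probability 0. If $p_j>0$ then $z_j$ was once positive, and withdrawals never make it negative, so $z_j=0$ at the end. Thus the revenue is $\bn\cdot\bp$. Finally, $\swne=\sum_i\E[u_i]+R\ge R$.
\end{proof}

We set
\[
r=\ln\frac Ld,\qquad \kappa=\frac1{e^r-1},\qquad \alpha=\sqrt{\frac{12\,d\ln L}{\delta k}} .
\]
We may assume that $\alpha\le1$, for otherwise the theorem is trivial. The \emph{capped cost} of a bundle $\bx$ of value $w$ is
\[
\phi_{\bx,w}(\bp)=\min\{\bx\cdot\bp+\eps|\bx|,\ rw\}.
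\]
The following two lemmas are proved in the appendix.

\begin{lemma}
\label{lem:deviate}
Let bidder $i$ be present, let $|\bx|\le d$ and let $w=v_i(\bx)$. Against the equilibrium strategies of the others, she has a strategy with expected utility at least
\[
w-(1+\kappa)\Big(\E\big[\phi_{\bx,w}(\bp)\mid i\text{ is absent}\big]+\frac{rd}L\,w\Big).
\]
\end{lemma}

\begin{lemma}
\label{lem:crowd}
Fix numbers $w_i\ge0$ and bundles $\bx_i$ with $|\bx_i|\le d$ and $\sum_ix_{ij}\le k_j$ for all $j$. Then
\[
\sum_i\E\big[\phi_{\bx_i,w_i}(\bp)\mid i\text{ is absent}\big]\ \le\ (1+\alpha)\Big(\frac R{1-\eta}+\eps K\Big)+\frac{rd}L\sum_iw_i .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:clock}]
For each type profile $\bt$, fix an optimal allocation $(\bx_i^*(\bt))_i$ of the $K$ items in which absent bidders get nothing and each bundle has at most $d$ items. Let $w_i(\bt)$ be bidder $i$'s value for her bundle.

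Bidder $i$, with type $t_i$, can draw $\bt'_{-i}$ from the prior and use Lemma~\ref{lem:deviate} with $\bx=\bx^*_i(t_i,\bt'_{-i})$. Her equilibrium utility is at least the resulting bound. This is also true when she is absent, as both are then zero. The bound depends on $(t_i,\bt'_{-i})$ only through $\bx$ and $w$, and $(t_i,\bt'_{-i})$ has the prior distribution. So we may average all the bidders' bounds over one profile $\bt'$, drawn from the prior independently of the auction:
\[
\sum_i\E[u_i]\ \ge\ \E_{\bt'}\left[\sum_i\Big(w_i(\bt')-(1+\kappa)\Big(\E\big[\phi_{\bx_i^*(\bt'),w_i(\bt')}(\bp)\mid i\text{ is absent}\big]+\frac{rd}L\,w_i(\bt')\Big)\Big)\right].
\]
Here the inner expectation is over the auction, with $\bt'$ fixed. Applying Lemma~\ref{lem:crowd} for each $\bt'$ gives
\[
\swne-R\ \ge\ \Big(1-(1+\kappa)\frac{2rd}L\Big)\swopt-(1+\kappa)(1+\alpha)\Big(\frac R{1-\eta}+\eps K\Big).
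\]
Let $A=(1+\kappa)(1+\alpha)/(1-\eta)$. As $A\ge1$ and $R\le\swne$, we have $\swne+(A-1)R\le A\cdot\swne$. Dividing by $A$ yields
\[
\swne\ \ge\ \Big(\frac1A-\frac{2rd}L\Big)\swopt-\eps K .
\]
Since $1/(1+\kappa)=1-e^{-r}=1-d/L$, we have $1/A\ge1-d/L-\eta-\alpha$, and the theorem follows.
\end{proof}

\paragraph{Comparison with the sealed bid analyses}
In~\cite{Swinkels,FILRS,ColeTao} the prices are a known monotone function of the bids and the supply, and the uncertainty ensures that this function is usually flat near the realized point. In our setting the prices depend on the supply through the strategies, so they can be an arbitrary function of it, for instance of its parity. This is why we bound a total variation distance rather than a point probability. Uncertain participation also has a different role. In~\cite{FILRS} it blurs the order statistics of the bids. Here it prevents the other bidders from insisting on a particular pattern of requests from each participant, which is how the equilibrium in Theorem~\ref{thm:clock-lower}(i) is enforced.

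\section{Large Simultaneous Multiple Round Auctions}
\label{sec:smra}

Theorem~\ref{thm:smra} follows from two lemmas. The first is due to Milgrom~\cite{Milgrom}, and we include its short proof.

\begin{lemma}
\label{lem:straight}
A bidder with a gross substitutes valuation can bid straightforwardly throughout, whatever the others do. If the auction ends at prices $\bp$, her utility is at least $v(S)-\sum_{e\in S}(p_e+\eps)$ for every set $S$.
\end{lemma}

The second lemma concerns one good. It says that either its price is high, or the sincere bidders among its rightful owners do well. We write $y^+=\max\{y,0\}$.

\begin{lemma}
\label{lem:sample}
Suppose each of $\ell\ge k$ items $e$ has a weight $a_e\ge0$ and an owner $o(e)$, and nobody owns more than $c$ items. Let the owners have independent indicators $F_i$ with mean $\delta$, and let $P\ge0$ be a random variable that may depend on them arbitrarily. Then
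\[
\E\Big[\frac1\delta\sum_eF_{o(e)}(a_e-P)^++\ell P\Big]\ \ge\ \gamma\sum_ea_e ,
\]
where $\gamma=1-\frac32\sqrt{c/(\delta k)}$. If $c=1$, the inequality holds with $\gamma=\beta(k,\delta)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:smra}]
A sincere bidder never bids more than her value for all the items. Hence in an endless auction some strategic bidder is charged an infinite amount, and as she could have stayed out, the auction ends with probability 1.

Let $F_i$ indicate that bidder $i$ is sincere. A strategic bidder can behave exactly as her sincere type does, and the outcome then has the equilibrium distribution conditioned on $F_i=1$. So $\E[u_i\mid F_i=0]\ge\E[u_i\mid F_i=1]$, which gives $\E[u_i]\ge\E[F_iu_i]/\delta$. Let $\bar p_j$ be the average final price of the copies of good $j$. Unsold items have price zero, so the revenue is $\sum_jk_j\bar p_j$. Therefore
\begin{equation}
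\label{eq:smra}
\swne\ \ge\ \E\Big[\frac1\delta\sum_iF_iu_i+\sum_jk_j\bar p_j\Big].
\end{equation}

Now condition on the valuations, which leaves the distribution of the $F_i$ unchanged. Fix an optimal allocation $(S_i^*)_i$ that gives nobody more than $c$ copies of a good. Order each $S_i^*$, and let $a_e$ be the marginal value of $e$ given the items before it. Then $\sum_{e\in S_i^*}a_e=v_i(S_i^*)$, and by submodularity $v_i(S)\ge\sum_{e\in S}a_e$ for all $S\subseteq S^*_i$.

Let $j(e)$ be the good of which $e$ is a copy. Take the items $e\in S_i^*$ with $a_e>\bar p_{j(e)}+\eps$, and replace them by the same numbers of the cheapest copies of the same goods. This set has the same value, and its price is at most the sum of the corresponding average prices. By Lemma~\ref{lem:straight}, if $F_i=1$ then
\[
u_i\ \ge\ \sum_{e\in S_i^*}\big(a_e-\bar p_{j(e)}-\eps\big)^+ .
\]
Give each unallocated item the weight 0 and its own fictitious owner. Substitute the last inequality in~\eqref{eq:smra}, and apply Lemma~\ref{lem:sample} to each good $j$ with $\ell=k_j$ and $P=\bar p_j+\eps$. Averaging over the valuations gives $\swne\ge\gamma\,\swopt-\eps K$.
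\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:straight}]
In round 1 she holds nothing, so any demanded set is available. Suppose that in some round she picks the set $D$. The items she holds after this round lie in $D$, and their personal prices are unchanged. No other personal price falls. By the gross substitutes property, some set demanded at the new personal prices contains the items she holds.

In the last round she makes no bid, so the set she holds is demanded at her personal prices. These equal $p_e$ on that set and are at most $p_e+\eps$ elsewhere.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $Z=\sum_eF_{o(e)}$ and $y_e=\frac1\delta F_{o(e)}\min\{1,\delta\ell/Z\}$, with $y_e=0$ if $Z=0$. Then $0\le y_e\le F_{o(e)}/\delta$ and $\sum_ey_e=\min\{Z/\delta,\ell\}$. Hence
\[
\frac1\delta\sum_eF_{o(e)}(a_e-P)^++\ell P\ \ge\ \sum_ey_e(a_e-P)+\ell P\ \ge\ \sum_ey_ea_e .
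\]
It remains to show that $\E[y_e]\ge\gamma$.

If $c=1$, then $\E[y_e]=\beta(\ell,\delta)$ by symmetry. The average of $\ell$ indicators is the mean of the averages over their subsets of size $k$, so $\beta(\ell,\delta)\ge\beta(k,\delta)$ by Jensen's inequality.

In general, let $Z'$ be the contribution to $Z$ of the owners other than $o(e)$. It has mean at most $\delta\ell$ and variance at most $\delta c\ell$, and $Z\le c+Z'$. Since $\min\{1,\delta\ell/Z\}\ge1-(Z-\delta\ell)^+/(\delta\ell)$,
\[
\E[y_e]\ \ge\ 1-\frac{c+\E[(Z'-\E Z')^+]}{\delta\ell}\ \ge\ 1-\frac c{\delta k}-\frac12\sqrt{\frac c{\delta k}} .
\]
This is at least $\gamma$ when $c\le\delta k$. Otherwise $\gamma<0$ and there is nothing to prove.
\end{proof}

\appendix
\section{Omitted Proofs}

\subsection{Proofs from Section~\ref{sec:results}}

\begin{proof}[Proof of Theorem~\ref{thm:clock-lower}]
There are $h=\lfloor k/(2d)\rfloor$ \emph{high} bidders, each absent with probability $\delta$. In parts (i) and (ii) they value each of $d$ units at 1. There are also $k+2$ \emph{low} bidders, who are always present and want one unit, of value $2\eps$. Let $n$ be the supply and $z_t$ the excess demand after round $t$.

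The strategies are as follows. Everyone present holds $d$ units in round 1, and asks to go down to one unit in round 2. The bidders then apply a test: $z_1-z_2=(d-1)N$ in part (i), and $z_1+k=d(z_2+k)$ in part (ii). If the test is passed, the low bidders ask to withdraw from round 3 on, and the high bidders keep their units. If it fails, the high bidders withdraw, and the low bidders keep their units until the price is at least 1 and then withdraw.

Under these strategies the test is passed and the auction ends in round 3 at price $2\eps$. Each high bidder present has utility $1-2\eps$, and each low bidder has utility 0. Thus $\swne\le(1-\delta)h+2\eps k$, whereas $\swopt=(1-\delta)hd$.

Consider one deviator. At least $k+1$ low bidders comply. So all withdrawals in round 2 are granted, the final price is at least $2\eps$, and it is at least 1 if the test fails. Hence a low bidder cannot gain, and a high bidder gets at most 0 if the test fails. Suppose a high bidder holds $a\le d$ units after round 1 and $b$ units after round 2. The test is passed only if $a-b=d-1$ in part (i), and only if $a=db$ in part (ii). Either way $b\le1$, so her utility is at most $1-2\eps$. This proves (i) and (ii).

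For part (iii), a high bidder values one unit at 1 and two units at $1+1/L$. We add $M$ more low bidders, each absent with probability $\delta$. If $Q$ bidders are present and all hold two units in round 1, then $z_1=2Q-n$. Call a value of $z_1$ \emph{risky} if a high bidder who observes it assigns probability at least $1/L$ to the event $n\le k-L+2$. If $z_1$ is risky, the bidders act as before, using the test $z_1-2z_2\ge k-L+1$. If it is not risky, the high bidders keep both units, the low bidders act as before, and the test is deemed to be passed.

When $z_1$ is risky and everyone complies, $z_1-2z_2=n$, so the test is passed. A high bidder's utility is $1-2\eps$ if $z_1$ is risky, and $1+1/L-4\eps\ge1-2\eps$ otherwise. As before, a low bidder cannot gain. Nor can a high bidder gain by holding at most one unit after round 2, or by deviating after a value of $z_1$ that is not risky. If she keeps both units after a risky value, then $z_1-2z_2=n-2$, and the test fails with conditional probability at least $1/L$. Her expected utility is then at most
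\[
\Big(1-\frac1L\Big)\Big(1+\frac1L-4\eps\Big)\ \le\ 1-2\eps .
\]
So we have an equilibrium.

Given $z_1$, there are $L/2$ values of $n$ with the right parity, and exactly one of them is at most $k-L+2$. Their conditional probabilities are proportional to $\Pr[Q=(z_1+n)/2]$. From the viewpoint of a high bidder who is present, $Q$ is a constant plus a $B(M+h-1,1-\delta)$ random variable. As $M\to\infty$, the ratios of these $L/2$ probabilities tend to 1, uniformly when $Q$ is within $M^{2/3}$ of its mean. The conditional probability of $n\le k-L+2$ then tends to $2/L$, so $z_1$ is risky with probability $1-o(1)$. Hence $\swne\le(1+o(1))(1-\delta)h+2\eps k$, whereas $\swopt=(1+1/L)(1-\delta)h$. Since $L/(L+1)<1-1/(2L)$, a large enough $M$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smra-lower}]
Let $s=1/\delta$. There are $k$ items and $k+1$ bidders, each of whom wants one item and values it at 1. So $\swopt=k$.

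Place the bidders on a circle. For a set $A$ of at most $k/s$ bidders, define $W(A)$ as follows. Each member of $A$ releases $s$ tokens, and each token moves clockwise to the first bidder without a token, starting with that member herself. Let $W(A)$ be the set of bidders with tokens. It contains $A$ and has size $s|A|\le k$. As in hashing with linear probing, it does not depend on the order in which the tokens are placed. So rotating $A$ rotates $W(A)$.

The strategic bidders do not bid in round 1. Let $A$ be the set of bidders who do. There is \emph{peace} if $|A|\le k/s$. In that case the members of $W(A)$ bid straightforwardly from round 2 on, and the others stay out. If $|A|>k/s$, or if a bidder outside $W(A)$ ever bids, there is \emph{war}: from the next round on, everyone bids straightforwardly.

In peace, a member of $W(A)$ who holds no item always finds an item of price zero. So all of them win, at price $\eps$. In war no bidder can obtain positive utility, whatever she does. For if she ends with an item, then one of the $k$ others ends with none, and that bidder stops bidding only when all prices are at least 1. If nobody deviates in war, all $k$ items go to distinct bidders at price 1.

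Consider a strategic bidder $i$. If she does not bid in round 1, the best she can do is to comply, which yields $(1-\eps)\Pr[\text{peace and }i\in W(A)\mid i\notin A]$. If she bids in round 1, she gets at most $(1-\eps)\Pr[\text{peace}\mid i\in A]$. Here the probabilities are for the set $A$ of sincere bidders. Let $X'=|A|$, which has the distribution $B(k+1,\delta)$, and let $\mu=\E[X'\cdot\mathbf 1\{X'\le k/s\}]$. By rotational symmetry the two probabilities are
\[
\frac{(s-1)\mu}{(k+1)(1-\delta)}\qquad\text{and}\qquad\frac{\mu}{(k+1)\delta},
\]
and these are equal. So we have an equilibrium. Writing $X'$ as $X$ plus one more indicator, where $X$ has the distribution $B(k,\delta)$,
\[
\swne=\E[\min\{sX',k\}]\ \le\ \E[\min\{sX,k\}]+s\delta\ =\ k\,\beta(k,\delta)+1 .
\]
With no sincere types, let nobody bid, and let any bid start a war. This is an equilibrium in which nothing is sold.
\end{proof}

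\subsection{Proofs from Section~\ref{sec:clock}}

\begin{proof}[Proof of Lemma~\ref{lem:deviate}]
If $w=0$ she stays out. Otherwise she draws a limit $B\in[0,rw]$ with density $f(b)=\kappa e^{b/w}/w$. If $\eps|\bx|>B$ she stays out. If not, she chooses $\bx$ in round 1. She sends no messages, and she makes no request as long as the current prices satisfy $\bx\cdot\bp+\eps|\bx|\le B$. Once this fails, she asks in every round to withdraw all that she holds.

She never pays more than $B$. Indeed, the cost of $\bx$ rises by at most $\eps|\bx|$ per round, so it is at most $B$ up to and including the round of her first request. From then on, any unit she still holds at the end of a round belongs to a good with $z_j\le0$, and the price of such a good does not rise.

Fix the supply, the other bidders' types, and all random choices other than $B$. Consider the \emph{reference auction} in which $i$ is absent and the supply is $\bn-\bx$. This makes sense even if $\bn-\bx$ has a negative entry, since the rules refer to the supply only through $\bz$. If she enters, then until her first request the actual auction has the same excess demands, prices, requests and messages as the reference auction.

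Let $\hat\bp$ be the final prices in the reference auction, and let $T=\bx\cdot\hat\bp+\eps|\bx|$, with $T=\infty$ if it never ends. If $T\le B$ she never withdraws, and her utility is at least $w-T$. Otherwise it is at least $-B$. So her expected utility over $B$ is at least
\[
U(T)=\E_B\big[(w-T)\mathbf 1\{T\le B\}-B\cdot\mathbf 1\{T>B\}\big].
\]
For $T\le rw$,
\[
U(T)=w-T-\int_0^T(w-T+b)f(b)\,db=w-T-\kappa\Big[(b-T)e^{b/w}\Big]_{b=0}^{b=T}=w-(1+\kappa)T .
\]
For $T>rw$ we have $U(T)=-\E[B]=U(rw)$. Thus
\begin{equation}
\label{eq:ski}
U(T)=w-(1+\kappa)\min\{T,rw\}.
\end{equation}

For an integer vector $\mathbf s$, let $g(\mathbf s)\in[0,rw]$ be the expected value of $\phi_{\bx,w}$ at the final prices when $i$ is absent and the supply is $\mathbf s$. An endless auction counts as $rw$. The supply and the types are independent, so $\E[\min\{T,rw\}]=\E[g(\bn-\bx)]$ and $\E[g(\bn)]=\E[\phi_{\bx,w}(\bp)\mid i\text{ is absent}]$. By Assumption~\ref{ass:supply} and the triangle inequality, $\bn-\bx$ and $\bn$ are within $d/L$ in total variation distance. Hence $\E[g(\bn-\bx)]\le\E[g(\bn)]+rwd/L$, and the lemma follows from~\eqref{eq:ski}.
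\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crowd}]
If bidder $i$ is absent with probability $\delta_i\ge\delta$, then whenever she is absent we mark her with probability $\delta/\delta_i$, independently of everything else. Let $F_i$ indicate that she is marked, and write $\phi_i=\phi_{\bx_i,w_i}(\bp)$. The $F_i$ are independent with mean $\delta$, and
\[
\E[\phi_i\mid i\text{ is absent}]=\E[F_i\phi_i]/\delta .
\]

Let $Z_j=\sum_iF_ix_{ij}$. Call good $j$ \emph{crowded} if $Z_j>(1+\alpha)\delta k_j$, and let $C_i$ indicate that $\bx_i$ contains a crowded good. We bound $\phi_i$ by $\sum_jx_{ij}(p_j+\eps)$ when $C_i=0$, and by $rw_i$ when $C_i=1$. This gives
\begin{align}
\sum_iF_i\phi_i\ &\le\ \sum_{j\text{ not crowded}}Z_j(p_j+\eps)+r\sum_iF_iC_iw_i\nonumber\\
&\le\ (1+\alpha)\,\delta\sum_jk_j(p_j+\eps)+r\sum_iF_iC_iw_i .\label{eq:crowd}
\end{align}

As $\alpha\le1$ and $L\ge2$, we have $\alpha\delta k=12d\ln L/\alpha\ge2d$. So, given $F_i=1$, good $j$ can be crowded only if $\sum_{i'\ne i}F_{i'}x_{i'j}>(1+\alpha/2)\delta k_j$. This is a sum of independent variables in $[0,d]$ with mean at most $\delta k_j$. By the Chernoff bound the event has probability at most $\exp(-\alpha^2\delta k_j/(12d))\le1/L$. There are at most $d$ goods in $\bx_i$, so $\E[F_iC_i]\le\delta d/L$.

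Finally, $\E[\sum_jk_jp_j]\le R/(1-\eta)$ by Assumption~\ref{ass:supply} and Observation~\ref{obs:basic}. Taking expectations in~\eqref{eq:crowd} and dividing by $\delta$ proves the lemma.
\end{proof}

\end{document}
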